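\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\loget}{{\mathrm{l\acute{e}t}}}
\newcommand{\ket}{{\mathrm{k\acute{e}t}}}
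\newcommand{\SH}{\mathcal{SH}^{S^1}}
\newcommand{\logSH}{\mathbf{log}\mathcal{SH}^{S^1}}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{eff}}}
\newcommand{\logDM}{\mathbf{log}\mathcal{DM}^{\mathrm{eff}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\newcommand{\colim}{\varinjlim}

\begin{document}

\title{Tame and log-\'etale motives via admissible blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Merici's comparison between $\A^1$-local tame motives and $\bcube$-local log-\'etale motives over a perfect field with resolution of singularities. It rests on one lemma: after an admissible blow-up, every tame cover of the interior of a log smooth log scheme is refined by a Kummer \'etale cover. No Gysin sequence, induction on dimension or reduction to finite covers is needed.
\end{abstract}
\maketitle

\section{Introduction}

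Let $k$ be a perfect field. Write $\Sm_k$ for the category of smooth $k$-schemes, $\lSm_k$ for that of log smooth fs log schemes over $k$, and $\bcube=(\P^1,\infty)$. Binda, Park and {\O}stv{\ae}r \cite{BPO,BPO2} defined logarithmic versions of the motivic categories, in which $\bcube$ takes the place of $\A^1$. If $Y^\circ$ denotes the \emph{interior} of $Y\in\lSm_k$, that is, the locus where the log structure is trivial, then the formula $(\omega^*G)(Y)=G(Y^\circ)$ defines functors
\[
\omega^*\colon\SH(k)\to\logSH(k),\qquad \omega^*\colon\DM(k)\to\logDM(k).
\]
Under resolution of singularities, their right adjoints $\omega_*$ evaluate a log motive on smooth log compactifications. In positive characteristic, Artin--Schreier covers prevent $\omega_*$ from taking log-\'etale sheaves to \'etale sheaves \cite[Remark 6.3]{Mer1}. Merici discovered that the tame topology of H\"ubner--Schmidt \cite{HS} removes this obstruction.

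In this article we give a simpler proof of his result. Below, $L$ and $i$ denote the localization functors and their right adjoint inclusions.

\begin{thm}[{\cite[Theorem 1.1]{Mer}}; see Theorem \ref{thm:spectra} and Section \ref{sec:main}]\label{thm:main}
Assume that $k$ satisfies resolution of singularities (Notation \ref{nota:RS}). There is an adjunction
\[
\omega^*_t\colon \SH_t(k)\rightleftarrows\logSH_{\loget}(k)\colon\omega_*^t
\]
together with equivalences
\begin{equation}\label{eq:squares}
\omega_t^*\,L_{(\A^1,t)}\simeq L_{(\bcube,\loget)}\,\omega^*,\qquad
i_{(\A^1,t)}\,\omega^t_*\simeq\omega_*\,i_{(\bcube,\loget)},
\end{equation}
and $\omega_t^*$ is symmetric monoidal. The same holds for $\DM_t(k)$ and $\logDM_{\loget}(k)$.
\end{thm}

The point is to prove tame descent for $\omega_*E$ when $E$ is log-\'etale local. The proof in \cite{Mer} starts from finite covers, for which it appeals to \cite[Lemma 6.4]{Mer1}: a finite tame Galois cover extends to a log-\'etale cover of suitable compactifications. It reaches general covers by stratification, Gysin sequences and induction on dimension. It also uses the Nisnevich descent and monoidality of $\omega^*$, which Park \cite{Park} obtains by way of purity.

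We never compactify the cover. We only refine it, locally on a blow-up of the base (Lemma \ref{lem:key}). A tame covering sieve then becomes a composite of two inclusions, each of which $E$ visibly inverts. For spectra this is the whole proof. It occupies Section \ref{sec:tame}, and its only motivic input is invariance under admissible blow-ups. Section \ref{sec:hyper} strengthens \v Cech descent, which is what \cite{Mer} checks, to hyperdescent for complexes. We include this because $\DM_t(k)$ is built from an unbounded derived category.

The local algebra in Lemma \ref{lem:key} is not new. It is the description of the local rings of a relative Riemann--Zariski space \cite{Tem}, combined with the tame henselizations of \cite{HS}. For finite covers, the relation between tameness and Kummer covers is studied by Kato--Saito \cite[\S2.5]{KS}. Closest to our point of view is the work of Merici--R\"ulling--Saito \cite{MRS}. They determine the local rings of a tame site of pairs, express the cohomology of suitable abelian sheaves as a colimit over admissible blow-ups, and reprove tame descent for log de Rham--Witt cohomology; see also \cite[\S3]{Kou}. The extension of maps to a compactification in Proposition \ref{prop:descent} is \cite[Proposition 2.1]{Park}. Passing to $\bar k$ to control unbounded complexes is a device from \cite[\S1.1]{CD}. Our contribution is to deduce the motivic comparison directly from the local statement.

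\subsection*{Future perspectives}
Merici expects Theorem \ref{thm:main} to hold without resolution of singularities; we do not know how to remove this hypothesis. We also do not revisit the applications to the sheaves $\nu_m(n)$ in \cite{Mer}, which need in addition Koubaa's purity theorem \cite{Kou}.

\section{Tame covers and log-\'etale motives}\label{sec:tame}

Objects of $\Sm_k$ and $\lSm_k$ are separated and of finite type. We first recall the tame topology of \cite{HS}. A finite separable extension of valued fields is \emph{tame} if the induced extension of strict henselizations has degree invertible in the residue field. A family of \'etale maps $\{U_i\to X\}$ is a \emph{tame cover} if, for every $x\in X$ and every valuation $v$ on $k(x)$ that is trivial on $k$, there is a point $u$ of some $U_i$ over $x$ such that $v$ has a tame extension to $k(u)$.

The category $\SH_t(k)$ consists of the $\A^1$-invariant presheaves of spectra on $\Sm_k$ with descent for tame covering sieves, that is, \v Cech descent. The category $\logSH_{\loget}(k)$ consists of the objects of $\logSH(k)$ with log-\'etale descent; imposing hyperdescent on this side would change nothing below. For a presheaf of spectra $E$ and a presheaf of sets $S$ we write $E(S)=\map(\Sigma^\infty_+S,E)$, and $h_X$ is the presheaf represented by $X$.

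For $Y\in\lSm_k$, the underlying scheme $\ul Y$ is normal, $Y^\circ$ is dense, and the log structure is the compactifying one \cite{Kato}. So a morphism in $\lSm_k$ is just a morphism of schemes that maps interior to interior, and it is determined by its restriction to the interior. An \emph{admissible blow-up} is a proper morphism $Y'\to Y$ in $\lSm_k$ inducing an isomorphism of interiors. In particular it is a monomorphism. We call it \emph{smooth} if $\ul{Y'}$ is smooth, in which case the boundary of $Y'$ is a strict normal crossing divisor.

\begin{nota}\label{nota:RS}
From now on $k$ satisfies resolution of singularities in the sense of \cite[Definition 7.6.3]{BPO}, which is the hypothesis (RS1), (RS2) of \cite{Mer}. We use the following standard consequences.
\begin{enumerate}
\item[(A1)] If $Y\in\lSm_k$ and $T\to\ul Y$ is proper and an isomorphism over $Y^\circ$, then some smooth admissible blow-up of $Y$ factors through $T$. This is toric resolution \cite[(10.4)]{Kato} followed by (RS2).
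\item[(A2)] Every $X\in\Sm_k$ has a \emph{smooth log compactification}: a proper $\ol X\in\lSm_k$ with smooth underlying scheme and interior $X$.
\item[(A3)] Every $E\in\logSH(k)$ takes admissible blow-ups to equivalences \cite[Theorem 7.6.7]{BPO}; see \cite[\S3]{Park} for the version with spectra.
\end{enumerate}
\end{nota}

Apply (A1) to fibre products of underlying schemes. It shows that the admissible blow-ups of $Y$ form a cofiltered poset $\Adm(Y)$, in which the smooth ones are cofinal. It also shows that, given $Y_1\to Y$ and $Y'\in\Adm(Y)$, some admissible blow-up of $Y_1$ maps to $Y'$ over $Y$. Thus every presheaf $H$ on $\lSm_k$ has a natural map to the presheaf
\[
H^+(Y)=\colim_{Y'\in\Adm(Y)}H(Y').
\]

\begin{lemma}\label{lem:adm}
Let $E\in\logSH(k)$ and let $S\subseteq S'$ be presheaves of sets on $\lSm_k$. If every section of $S'$ lies in $S$ after an admissible blow-up, then $E(S')\simeq E(S)$.
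\end{lemma}

\begin{proof}
By the remarks above, the sieves containing an admissible blow-up form a Grothendieck topology. Since $Y'\to Y$ is a monomorphism, the sieve it generates is $h_{Y'}$. Hence $H\mapsto H^+$ is the plus construction of this topology, and sheafification is a transfinite iterate of it \cite[proof of Proposition 6.2.2.7]{HTT}. By (A3) we have $E\simeq E^+$, so $E$ is a sheaf. The inclusion $S\subseteq S'$ is locally surjective, so $E$ inverts it.
\end{proof}

The next lemma contains the geometry of the proof. For units $a=(a_1,\dots,a_r)$ of a ring $R$ we write $R[\sqrt[n]{a}]=R[T_1,\dots,T_r]/(T_l^n-a_l)_l$, and similarly for schemes.

\begin{lemma}\label{lem:key}
Let $Y\in\lSm_k$ and let $\{U_i\to Y^\circ\}$ be a tame cover. There are an admissible blow-up $Y'\to Y$ and a Kummer \'etale cover $\{V_j\to Y'\}$ such that each $V_j^\circ\to Y^\circ$ factors through some $U_i$.
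\end{lemma}

\begin{proof}
Put $X=Y^\circ$ and let $Y'$ range over the smooth admissible blow-ups of $Y$. Call $y'\in Y'$ \emph{good} if there are a strict \'etale map $W\to Y'$ with $y'$ in its image, an integer $n$ invertible in $k$, and units $a=(a_1,\dots,a_r)$ on $W^\circ$, such that $W^\circ[\sqrt[n]{a}]\to X$ factors through some $U_i$. Locally on $W$, each $a_l$ is a unit on $W$ times a Laurent monomial in the equations of the boundary components. Extracting $n$-th roots of these units and equations gives a Kummer \'etale cover whose interior maps to $W^\circ[\sqrt[n]{a}]$. So it suffices to find a $Y'$ all of whose points are good.

Suppose there is none. The points that are not good form a closed subset of $Y'$ disjoint from $X$, and the transition maps respect these subsets. They are nonempty and compact Hausdorff for the constructible topology, so there is a compatible system $(y')$ of points that are not good. Let
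\[
A=\colim\cO_{Y',y'}.
\]
This is a local domain. Let $f\in A$ be a local equation of the boundary of some $Y'$; it is a nonzero nonunit.

Every finitely generated ideal of $A$ containing a power of $f$ is principal. Indeed, it comes from an ideal sheaf on some $Y'$ that is trivial on $X$, and we can blow up that ideal and apply (A1). As $A$ is local, if such an ideal has two generators then one divides the other. Put $\fp=\bigcap_m f^mA$, so that $f\fp=\fp$. Considering the ideals $(b,f^m)$, we see that every $b\notin\fp$ divides a power of $f$. Considering next the ideals $(b,c)$, we see that of any two elements outside $\fp$ one divides the other. Hence $A[1/f]$ is local with maximal ideal $\fp$, and $A/\fp$ is a valuation ring of its residue field. Since $\Spec A[1/f]$ is a limit of open subschemes of $X$, we get
\[
A[1/f]=\cO_{X,x},\qquad A/\fp=\cO_v
\]
for a point $x\in X$ and a valuation $v$ on $k(x)$ that is trivial on $k$.

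Let $A^{\sh}$ be a strict henselization, $B=A^{\sh}[1/f]$ and $\fq=\fp A^{\sh}$. By flatness $A^{\sh}\subseteq B$, and since $f\fq=\fq$, the ideal $\fq$ of $A^{\sh}$ is also an ideal of $B$. We have $A^{\sh}/\fq=\cO_v^{\sh}$, so $B/\fq$ is the fraction field $K$ of $\cO_v^{\sh}$. The pair $(A^{\sh},\fq)$ is henselian, and by Gabber's criterion \cite[Tag 09XI]{Stacks} this property depends only on the nonunital ring $\fq$. Therefore $B$ is a henselian local ring with residue field $K$.

By the definition of a tame cover, there are a finite extension $K'/K$ of degree $n$ invertible in $k$ and an $X$-morphism $\Spec K'\to U_i$ for some $i$. A tame extension of a strictly henselian valued field is abelian \cite[\S6.2]{GR}. By Kummer theory, $K'$ is generated by $n$-th roots of the residues of some units $a=(a_1,\dots,a_r)$ of $B$. The closed fibre of the finite \'etale $B$-algebra $B[\sqrt[n]{a}]$ is a product of copies of $K'$, so Hensel's lemma gives an $X$-morphism $\Spec B[\sqrt[n]{a}]\to U_i$. Finally, $B$ is the filtered colimit of the rings $\cO(W^\circ)$, where $W$ runs over the pointed affine \'etale neighbourhoods of the points $y'$. The units $a$ and the morphism to $U_i$ are defined over one of these rings. So one of the $y'$ is good, a contradiction.
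\end{proof}

The formula $(\omega^*G)(Y)=G(Y^\circ)$ makes sense for arbitrary presheaves. On presheaves of spectra it preserves colimits and so has a right adjoint $\rho$. For a presheaf of sets $S$ on $\Sm_k$ we have $(\rho E)(S)=E(\omega^*S)$.

\begin{prop}\label{prop:descent}
Let $E\in\logSH_{\loget}(k)$. For $X\in\Sm_k$ with smooth log compactification $\ol X$, the inclusion $h_{\ol X}\subseteq\omega^*h_X$ induces an equivalence $(\rho E)(X)\simeq E(\ol X)$. Moreover $\rho E\in\SH_t(k)$.
\end{prop}

\begin{proof}
A section of $\omega^*h_X$ over $Y$ is a map $Y^\circ\to X$. By (A1), applied to the closure of its graph, it extends to a map $Y'\to\ol X$ on an admissible blow-up. So Lemma \ref{lem:adm} gives the first claim. Since $\ol X\times\bcube$ compactifies $X\times\A^1$, it follows that $\rho E$ is $\A^1$-invariant.

Let $R\subseteq h_X$ be a tame covering sieve. Consider the inclusions
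\[
\omega^*R\subseteq S\subseteq\omega^*h_X,
\]
where $S(Y)$ consists of the maps $Y^\circ\to X$ that lie in $\omega^*R$ Kummer \'etale locally on $Y$. The first inclusion is inverted by $E$, because $E$ is a Kummer \'etale sheaf. For any $Y^\circ\to X$, the pullback of $R$ contains a tame cover of $Y^\circ$, so by Lemma \ref{lem:key} this section lies in $S$ after an admissible blow-up. Thus $E$ inverts the second inclusion by Lemma \ref{lem:adm}. Hence $(\rho E)(X)\simeq(\rho E)(R)$.
\end{proof}

\begin{thm}\label{thm:spectra}
Theorem \ref{thm:main} holds for $S^1$-spectra.
\end{thm}

\begin{proof}
By Proposition \ref{prop:descent}, $\rho$ restricts to a functor $\omega_*^t\colon\logSH_{\loget}(k)\to\SH_t(k)$. Its left adjoint $\omega_t^*$ is the restriction of $L_{(\bcube,\loget)}\omega^*$. For $E\in\logSH_{\loget}(k)$, the object $\rho E$ lies in $\SH(k)$ and represents $\map(\omega^*(-),E)$, so it is $\omega_*E$. This is the second equivalence of \eqref{eq:squares}, and the first follows by taking left adjoints.

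On presheaves $\omega^*$ is symmetric monoidal, since smash products are computed sectionwise. So $L_{(\bcube,\loget)}\omega^*$ is symmetric monoidal. By Proposition \ref{prop:descent} it factors through the symmetric monoidal localization of presheaves onto $\SH_t(k)$. The induced functor, which is $\omega_t^*$, is therefore symmetric monoidal.
\end{proof}

\section{Hyperdescent for complexes}\label{sec:hyper}

In this section we work with unbounded complexes of abelian presheaves, without transfers. Such a complex \emph{satisfies hyperdescent} if every map to it from a locally acyclic complex is zero in the derived category of presheaves. This is equivalent to descent for all hypercovers.

We need a standard bound. Let $T$ be smooth of dimension at most $d$ over $\bar k$, with a strict normal crossing boundary. Then
\begin{equation}\label{eq:cd}
H^q_{\ket}(T,Z)=0\qquad\text{for every abelian sheaf $Z$ and every $q>3d+2$.}
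\end{equation}
Indeed, the stalks of the higher direct images on the \'etale site are cohomology groups of $\widehat{\Z}'(1)^r$ with $r\le d$ \cite[\S\S4--5]{Ill}, and these vanish in degrees above $d+1$. \'Etale cohomology vanishes above $2d$ for torsion sheaves \cite[X, 4.3]{SGA4} and above $d$ for rational sheaves, hence above $2d+1$ for all sheaves.

\begin{lemma}\label{lem:flat}
Let $V\to Y$ be Kummer \'etale in $\lSm_k$ and let $V_1\in\Adm(V)$. Then $V\times_YY'\to V$ factors through $V_1$ for some $Y'\in\Adm(Y)$.
\end{lemma}

\begin{proof}
The preimage of $Y^\circ$ in $V_1$ is $V^\circ$, which is \'etale over $Y^\circ$. By Raynaud--Gruson flattening \cite[Tag 081R]{Stacks} and (A1), there is $Y'\in\Adm(Y)$ such that the closure $T$ of $V^\circ$ in $\ul{V_1}\times_{\ul Y}\ul{Y'}$ is flat over $\ul{Y'}$. Being generically \'etale, it is then quasi-finite over $\ul{Y'}$. So the proper map $T\to\ul V\times_{\ul Y}\ul{Y'}$ is finite, and it is an isomorphism over $V^\circ$. The log scheme $V\times_YY'$ is normal with interior $V^\circ$. Its map to $\ul V\times_{\ul Y}\ul{Y'}$ therefore lifts to $T$, which maps to $\ul{V_1}$.
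\end{proof}

\begin{prop}\label{prop:hyper}
Let $E$ be a complex on $\lSm_k$ that satisfies Kummer \'etale hyperdescent and inverts admissible blow-ups. Then $\rho E$ satisfies tame hyperdescent.
\end{prop}

\begin{proof}
Let $G$ be a complex on $\Sm_k$ that is locally acyclic for the tame topology. We must show that every map $\omega^*G\to E$ is zero. Let $I$ be a K-injective resolution, with injective terms, of the Kummer \'etale sheafification of $\omega^*G$. By hyperdescent the map extends to $I$. It then extends to $I^+$, because $E\simeq E^+$. By hyperdescent again, it suffices to show that $I^+$ is \'etale locally acyclic.

Fix $Y\in\lSm_k$ and let $\cH^j$ be the cohomology sheaves of $I$. We claim that for every Kummer \'etale $V\to Y$ and all $q,j$,
\begin{equation}\label{eq:vanish}
\colim_{Y'\in\Adm(Y)}H^q_{\ket}(V\times_YY',\cH^j)=0.
\end{equation}
Let $q=0$. After passing to the members of a finite cover of $V$, a section of $\cH^j$ comes from $H^j(G)(V^\circ)$, and so vanishes on a tame cover of $V^\circ$. By Lemma \ref{lem:key} it vanishes on an admissible blow-up of $V$, and by Lemma \ref{lem:flat} it vanishes on some $V\times_YY'$. For general $q$, represent a class by a cocycle in $\cH^j(V_q)$, where $V_\bullet\to V$ is a Kummer \'etale hypercover \cite[V, 7.4.1]{SGA4}, and apply the case $q=0$ to $V_q$. This proves \eqref{eq:vanish}.

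Now put $N=3\dim Y+2$ and $Z=\ker(I^{-N-1}\to I^{-N})$. The brutal truncation $I^{\ge -N-1}$ is a bounded below complex of injectives. Its cohomology sheaves are $Z$ in degree $-N-1$ and $\cH^j$ in degrees $j\ge -N$. By its hypercohomology spectral sequence, $H^0(I(T))$ has a finite filtration, natural in $T\in\lSm_k$, whose graded pieces are subquotients of
\[
H^q_{\ket}(T,\cH^{-q})\quad(0\le q\le N)\qquad\text{and}\qquad H^{N+1}_{\ket}(T,Z).
\]
Take $T=Y'_{k'}$ and pass to the colimit over the smooth $Y'\in\Adm(Y)$ and the finite extensions $k'\subseteq\bar k$ of $k$. The first groups vanish in the colimit by \eqref{eq:vanish}, with $V=Y_{k'}$. The last one vanishes by \eqref{eq:cd}, since cohomology commutes with the limit $Y'_{\bar k}=\varprojlim Y'_{k'}$. So every class in $H^0(I^+(Y))$ vanishes in $H^0(I^+(Y_{k'}))$ for some $k'$. Shifting $G$ gives the same in every degree.
\end{proof}

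\section{Proof of the main theorem}\label{sec:main}

By Theorem \ref{thm:spectra}, only the case with transfers remains. We recall two facts about the categories in the statement.

\begin{enumerate}
\item[(B1)] The subcategories $\DM_t(k)\subseteq\DM(k)$ and $\logDM_{\loget}(k)\subseteq\logDM(k)$ consist of the objects whose underlying complex satisfies tame, respectively log-\'etale, hyperdescent. This expresses the compatibility of the two topologies with transfers, \cite[\S16]{HS} and \cite[Theorem 4.5.7]{BPO}: sheafification preserves transfers and injective sheaves with transfers are acyclic. Testing against these injectives shows that the free sheaf with transfers takes hypercovers to resolutions, which gives the statement for unbounded complexes.
\item[(B2)] For a smooth log compactification $\ol X$ of $X$, the natural map $M(\ol X)\to\omega^*M(X)$ is an equivalence in the Nisnevich category $\logDM(k)$ \cite[\S8.2]{BPO}. As a product of compactifications compactifies the product, $\omega^*$ is symmetric monoidal.
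\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\DM$]
Let $E\in\logDM_{\loget}(k)$ and $F=\omega_*E$. By (B2), the counit $\omega^*F\to E$ induces equivalences
\[
F(X)=(\omega^*F)(\ol X)\xrightarrow{\ \simeq\ }E(\ol X).
\]
Forget the transfers. The counit is then adjoint to a map $F\to\rho E$, and the equivalence above is the composite $F(X)\to(\rho E)(X)\to E(\ol X)$. The second arrow is an equivalence by Proposition \ref{prop:descent}, applied to the underlying presheaf of spectra of $E$. So $F\simeq\rho E$. By (A3), (B1) and Proposition \ref{prop:hyper}, we conclude that $F\in\DM_t(k)$.

Thus $\omega_*$ restricts to a functor $\omega_*^t\colon\logDM_{\loget}(k)\to\DM_t(k)$, which is the second equivalence of \eqref{eq:squares}. Its left adjoint $\omega_t^*$ is the restriction of $L_{(\bcube,\loget)}\omega^*$, and taking left adjoints gives the first equivalence. Finally, $\omega_t^*$ is the factorization of the symmetric monoidal functor $L_{(\bcube,\loget)}\omega^*$ through the symmetric monoidal localization $L_{(\A^1,t)}$, so it is symmetric monoidal.
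\end{proof}

\end{document}
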